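\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{qtheorem}{Theorem}
\renewcommand{\theqtheorem}{\Alph{qtheorem}}
\newtheorem*{problem}{Problem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ucal}{\mathcal U}
\newcommand{\fcal}{\mathcal F}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\fns}[1]{{}^{\omega}{#1}}

\begin{document}

\title[Van Douwen's problem in generic extensions]
{Van Douwen's problem and locally countable, countably compact spaces
in generic extensions}
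\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Douwen asked how large a locally countable, countably compact
regular space can be. Arbitrarily large examples exist if $V=L$, and
also after $\omega_1$ dominating reals have been added to any model.
It has been open whether ZFC alone provides them.

We show that it does not, granted the consistency of large cardinals.
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be the supremum
of an increasing $\omega$-sequence of measurable cardinals. Then for
some $\mu<\kappa$ the collapse of $\mu$ to $\omega$ forces that every
set of size $\lambda$ in a first countable, countably compact Hausdorff
space has a complete accumulation point. So it is consistent with GCH
that the sizes of locally countable, countably compact regular spaces
are bounded. The same bound applies to all locally compact, first
countable, countably compact Hausdorff spaces.
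\end{abstract}

\maketitle

\section{Introduction}

All spaces below are Hausdorff. A regular space $X$ is {\em good}
(see \cite{JNW}) if
\begin{enumerate}[(i)]
\item $X$ is countably compact, and
\item every point of $X$ has a countable neighbourhood.
\end{enumerate}
A good space is {\em splendid} if its countable subsets have countable
closures. The standard example is the ordinal $\omega_1$.

Van Douwen asked which cardinals are the sizes of good spaces. The
first answers appeared in 1979.

\begin{qtheorem}[Juh\'asz, Nagy and Weiss, \cite{JNW}]\label{q:jnw}
For each $n<\omega$ there is a splendid space of size $\omega_n$. If
$V=L$, then there is a splendid space of size $\theta$ for each
cardinal $\theta$ of uncountable cofinality.
\end{qtheorem}

To pass a singular cardinal of countable cofinality, this construction
uses a square sequence. It was later shown that good spaces can get
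around the difficulty by forcing, while for splendid spaces it is a
real obstruction.

\begin{qtheorem}[Juh\'asz, Shelah and Soukup, \cite{JSS}]\label{q:jss}
\mbox{}
\begin{enumerate}[(1)]
\item After a finite support iteration adding $\omega_1$ dominating
reals, there is a good space of size $\theta^\omega$ for each infinite
cardinal $\theta$.
\item Chang's conjecture
$(\omega_{\omega+1},\omega_\omega)\twoheadrightarrow(\omega_1,\omega)$
implies that every splendid space has size less than $\omega_\omega$.
\end{enumerate}
\end{qtheorem}

This left the following question open (see \cite{JSS}, and \cite{Ny}
for the surrounding problems).

\begin{problem}
Does ZFC prove that there is a good space of size $\theta$ whenever
$\theta^\omega=\theta$, or at least that there are arbitrarily large
good spaces?
\end{problem}

We answer both parts in the negative. Chang's conjecture is not enough
for this purpose. It survives c.c.c.\ forcing, so by
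Theorem~\ref{q:jss}(1) it is compatible with arbitrarily large good
spaces.

A closed countable neighbourhood in a good space is compact, hence
metrizable. This gives

\begin{fact}\label{f:good}
Good spaces are locally compact and first countable.
\end{fact}

Our argument is related to the method by which Soukup \cite{So} embeds first
countable regular spaces into first countable, countably compact ones
in a generic extension (see \cite{BZ} and \cite{BNZ} for later
developments). A closed discrete sequence receives a limit point in two
moves. First, a pseudo-intersection of an ultrafilter from the smaller
model thins it to a sequence $\seq{x_n:n<\omega}$ which no old basic
open set splits. Second, a dominating function $d$ selects
neighbourhoods $U(x_n,d(n))$ so small that they escape from the old
points, and the new point is made the limit of these neighbourhoods.
Neither move depends on the size of the space.

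Conversely, limit points of this shape occur in
every first countable, countably compact space, however it was built.
To state this, call $S=\seq{S_n:n\in a}$ an {\em array} on a set $Z$ if
$a\subset\omega$ is infinite and each $S_n$ is an infinite subset of
$Z$. An array $T$ is a {\em subarray} of $S$ if $\dom T\subset\dom S$
and $T_n\subset S_n$ for all $n\in\dom T$. A sequence $s\in\fns Z$
{\em hits} $T$ if $s(n)\in T_n$ for infinitely many $n\in\dom T$.

\begin{proposition}\label{pro:array}
Let $S$ be an array on a first countable, countably compact space $X$.
Then there are a point $x\in X$ and a subarray $T$ of $S$ such that
each neighbourhood of $x$ contains $T_n$ for all but finitely many
$n\in\dom T$.
\end{proposition}

\begin{proof}
For $n\in\dom S$ let $x_n$ be an accumulation point of $S_n$. Let $x$
be a cluster point of the sequence $\seq{x_n:n\in\dom S}$, and let
$\{O_k:k<\omega\}$ be a decreasing base of open neighbourhoods of $x$.
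Pick $n_0<n_1<\dots$ in $\dom S$ with $x_{n_k}\in O_k$. The sets
$T_{n_k}=S_{n_k}\cap O_k$ are infinite, and they form the required
subarray.
\end{proof}

Thus every array has a subarray which escapes from all convergent
sequences except those with one particular limit. In \cite{So} the
dominating real supplies such subarrays. Much as in the first move, we
take for $S_n$ pseudo-intersections of ground model ultrafilters, but
we choose the ultrafilters so complete that the second move becomes
impossible. Whichever subarray is chosen in the extension, almost every
ground model sequence hits it (Lemma~\ref{lm:hit}).

In Theorem~\ref{tm:cap} we isolate a combinatorial principle
$(\star_\lambda)$ which implies that every set of size $\lambda$ in a
first countable, countably compact space has a complete accumulation
point. In Theorem~\ref{tm:main} we force this principle from a
supercompact cardinal with infinitely many measurable cardinals above
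it. By Corollary~\ref{cor:main}, the existence of arbitrarily large
good spaces is then independent of ZFC${}+{}$GCH.

Two ideas are borrowed. Collapsing a cardinal below a
supercompact one, in order to refute a consequence of square in a model
of GCH, goes back to Shelah; see \cite{HJS}. The device of assuming a
counterexample for every such collapse, and applying an elementary
embedding to the whole list, is taken from the work of Hayut \cite{Ha}
and of Eskew and Hayut \cite{EH} on Chang's conjecture.

Our bound is a large cardinal. We do not decide whether it can be
lowered to $\omega_\omega$, the least value that Theorem~\ref{q:jnw}
permits, or whether ZFC gives a good space of size $2^\omega$.

\section{Complete accumulation points in countably compact spaces}

Recall that $x$ is a {\em complete accumulation point} of a set $D$ if
$|O\cap D|=|D|$ for each neighbourhood $O$ of $x$. For an uncountable
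cardinal $\lambda$ consider the following statement.

\begin{itemize}
\item[$(\star_\lambda)$]
For any functions $c:\fns\lambda\to[\omega]^\omega$ and
$H:\fns\lambda\to[\lambda]^{<\lambda}$ there is an array $S$ on
$\lambda$ such that for each subarray $T$ of $S$ there are
$s,t\in\fns\lambda$ satisfying
\begin{enumerate}[(a)]
\item $c(s)=c(t)=\dom S$,
\item both $s$ and $t$ hit $T$,
\item $t(n)\in H(s)$ for only finitely many $n$.
\end{enumerate}
\end{itemize}

\begin{theorem}\label{tm:cap}
If $(\star_\lambda)$ holds, then every subset of size $\lambda$ of a
first countable, countably compact space has a complete accumulation
point.
\end{theorem}

A first countable space has size at most $2^\omega$ if it is Lindel\"of
(Arhangel'skii) or c.c.c.\ (Hajnal and Juh\'asz); see \cite{Ho}. Taking
Fact~\ref{f:good} into account as well, we obtain

\begin{corollary}\label{cor:cap}
Assume $(\star_\lambda)$, and let $X$ be first countable and countably
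compact. If each point of $X$ has a neighbourhood of size less than
$\lambda$, then $|X|<\lambda$. In particular, every good space has size
less than $\lambda$. If $2^\omega<\lambda$, then $|X|<\lambda$ whenever
$X$ is locally Lindel\"of or locally c.c.c.
\end{corollary}

\begin{remark}
The conclusion of Theorem~\ref{tm:cap} is false if
$\cf\lambda>\omega$, as the space
$\{\alpha<\lambda:\cf\alpha\le\omega\}$ shows. So $(\star_\lambda)$ can
hold only at singular cardinals of countable cofinality.
\end{remark}

\begin{proof}[Proof of Theorem \ref{tm:cap}]
Let $X$ be first countable and countably compact. Suppose that some
subset of $X$ of size $\lambda$ has no complete accumulation point, and
identify this subset with $\lambda$.

The space $X$ is sequentially compact. So for each $s\in\fns\lambda$ we
can choose an infinite set $c(s)\subset\omega$ and a point $y_s\in X$
such that $\seq{s(n):n\in c(s)}$ converges to $y_s$. Choose also an
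open neighbourhood $O_s$ of $y_s$ such that
\[
H(s)=O_s\cap\lambda
\]
has size less than $\lambda$.

Let $S$ be the array which $(\star_\lambda)$ provides for $c$ and $H$,
and put $a=\dom S$. Apply Proposition~\ref{pro:array} to get a point
$x$ and a subarray $T$ of $S$. Let $s$ and $t$ satisfy (a)--(c) for
this $T$.

By (b), the set $e=\{n\in\dom T:s(n)\in T_n\}$ is infinite. By the
choice of $T$, the sequence $\seq{s(n):n\in e}$ converges to $x$. Since
$e\subset a=c(s)$, it also converges to $y_s$. Hence $y_s=x$, and in
the same way $y_t=x$.

So $O_s$ is a neighbourhood of $y_t$. It follows that
$t(n)\in O_s\cap\lambda=H(s)$ for all but finitely many $n\in a$,
contrary to (c).
\end{proof}

For an infinite cardinal $\mu$ let $\Col(\omega,\mu)$ be the set of
finite sequences of ordinals below $\mu$, ordered by reverse inclusion.
This poset makes $\mu$ countable and preserves all larger cardinals. It
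is weakly homogeneous, so its trivial condition decides every statement
whose parameters lie in the ground model (see \cite{Je}).

\begin{theorem}\label{tm:main}
Let $\kappa<\kappa_0<\kappa_1<\dots$ be cardinals and let
$\lambda=\sup_{n<\omega}\kappa_n$. Assume that each $\kappa_n$ is
measurable and that $\kappa$ is $\lambda$-supercompact. Then there is
an infinite cardinal $\mu<\kappa$ such that $\Col(\omega,\mu)$ forces
$(\star_\lambda)$.
\end{theorem}

The poset $\Col(\omega,\mu)$ preserves GCH. So
Theorem~\ref{tm:main}, Corollary~\ref{cor:cap} and
Theorem~\ref{q:jnw} together solve the Problem.

\begin{corollary}\label{cor:main}
Suppose that ZFC${}+{}$GCH is consistent with the existence of a
supercompact cardinal which has infinitely many measurable cardinals
above it. Then there is a model of ZFC${}+{}$GCH with a cardinal
$\lambda$ such that every locally compact, first countable, countably
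compact space has size less than $\lambda$. In this model
$(\lambda^+)^\omega=\lambda^+$, but no good space has size $\lambda$ or
more. Hence the existence of arbitrarily large good spaces is
independent of ZFC${}+{}$GCH.
\end{corollary}

\begin{remark}
GCH can be forced while all supercompact cardinals are preserved
\cite{Me}. So the consistency of two supercompact cardinals is enough
for Corollary~\ref{cor:main}.
\end{remark}

\begin{remark}
If $\kappa$ is supercompact and the measurable cardinals form a proper
class, then Theorem~\ref{tm:main} applies to a proper class of
cardinals $\lambda$. There are only $\kappa$ candidates for $\mu$, so
one of them works for a proper class of $\lambda$. In the resulting
model, for every cardinal $\theta$, there is a bound on the sizes of
the first countable, countably compact spaces in which each point has a
neighbourhood of size at most $\theta$.
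\end{remark}

\begin{proof}[Proof of Theorem \ref{tm:main}]
For each $n$ fix a $\kappa_n$-complete non-principal ultrafilter
$\ucal_n$ on $\kappa_n$. A {\em box} is a product
$\prod_{n<\omega}A_n$, computed in the ground model $V$, where
$A_n\in\ucal_n$ for all $n$. Boxes are non-empty, and the intersection
of fewer than $\kappa_0$ boxes is a box. Put
$\Pi=\prod_{n<\omega}\kappa_n$.

We first look at the extension in which $\lambda$ itself is collapsed.

\begin{lemma}\label{lm:hit}
Let $G$ be $\Col(\omega,\lambda)$-generic over $V$. Let $T\in V[G]$ be
an array on $\lambda$ such that for each $n\in\dom T$,
\begin{equation}\tag{$*$}
T_n\subset\kappa_n,\text{ and $T_n\setminus A$ is finite for all
$A\in\ucal_n$.}
\end{equation}
Then there is a box all of whose elements hit $T$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:hit}]
Fix a name $\dot T$ for $T$ and a condition $p_0\in G$ which forces
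that $\dot T$ is an array satisfying $(*)$. Work in $V$. For $p\le p_0$
and $n<\omega$ consider the set of possible elements of the $n$th
column,
\[
W(p,n)=\{\alpha<\kappa_n:\text{some $q\le p$ forces
$n\in\dom\dot T$ and $\alpha\in\dot T_n$}\}.
\]

\begin{claim}\label{cl:large}
Let $p\le p_0$. Then $W(p,n)\ne\emptyset$ for infinitely many $n$, and
$W(p,n)\in\ucal_n$ for each such $n$.
\end{claim}

\begin{proof}[Proof of the claim]
Given $m<\omega$, some extension of $p$ forces $n\in\dom\dot T$ and
$\alpha\in\dot T_n$ for a specific $n>m$ and a specific
$\alpha<\kappa_n$. This proves the first assertion.

Suppose that $W(p,n)\ne\emptyset$. Then some $q\le p$ forces
$n\in\dom\dot T$. By the definition of $W(p,n)$, the condition $q$ also
forces $\dot T_n\subset W(p,n)$. If $\kappa_n\setminus W(p,n)$ belonged
to $\ucal_n$, then by $(*)$ the condition $q$ would force $\dot T_n$ to
be finite, which is impossible. So $W(p,n)\in\ucal_n$.
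\end{proof}

Let $A_0=\kappa_0$, and for $n>0$ let
\[
A_n=\kappa_n\cap\bigcap\{W(p,n):p\le p_0,\
\ran p\subset\kappa_{n-1},\ W(p,n)\ne\emptyset\}.
\]
At most $\kappa_{n-1}$ sets are intersected here. So $A_n\in\ucal_n$ by
Claim~\ref{cl:large} and the $\kappa_n$-completeness of $\ucal_n$.

Let $s\in\prod_{n<\omega}A_n$, $p\le p_0$ and $m<\omega$. The range of
$p$ is a finite subset of $\lambda$, so it is contained in
$\kappa_{n-1}$ for all large $n$. By Claim~\ref{cl:large} there is
$n>m$ with $\ran p\subset\kappa_{n-1}$ and $W(p,n)\ne\emptyset$. Then
$s(n)\in A_n\subset W(p,n)$, so some $q\le p$ forces
$n\in\dom\dot T$ and $s(n)\in\dot T_n$. By density, $p_0$ forces that
$s$ hits $\dot T$. This proves the lemma.
\end{proof}

We return to the theorem. Let $I$ be the set of infinite cardinals
below $\kappa$, and write $\Vdash_\mu$ for ``the trivial condition of
$\Col(\omega,\mu)$ forces''. Suppose that no $\mu\in I$ is as required.
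By weak homogeneity, for each $\mu\in I$ there are names $\dot c_\mu$
and $\dot H_\mu$ such that
\begin{equation}\label{eq:counter}
\Vdash_\mu\text{ ``the pair $(\dot c_\mu,\dot H_\mu)$ is a
counterexample to $(\star_\lambda)$''.}
\end{equation}
The next two claims prepare (a) and (c) for all $\mu\in I$ at once.

\begin{claim}\label{cl:colour}
There are a set $\fcal\subset\Pi$ which meets every box, and a sequence
of names $\seq{\dot a_\mu:\mu\in I}$, such that
\begin{equation}\label{eq:colour}
\Vdash_\mu\ \dot c_\mu(s)=\dot a_\mu
\qquad\text{for all $s\in\fcal$ and $\mu\in I$.}
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
For $s\in\Pi$ and $\mu\in I$ choose a nice $\Col(\omega,\mu)$-name
$\dot a_{\mu,s}$ for a subset of $\omega$ such that
$\Vdash_\mu\dot c_\mu(s)=\dot a_{\mu,s}$. Put
\[
\Phi(s)=\seq{\dot a_{\mu,s}:\mu\in I}.
\]
For each $\mu$ there are at most $2^\mu<\kappa$ such nice names. So
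$\Phi$ has at most $2^\kappa$ values, and $2^\kappa<\kappa_0$ because
$\kappa_0$ is inaccessible.

If each fibre of $\Phi$ were disjoint from some box, then the
intersection of these boxes would be a box disjoint from $\Pi$, which
is absurd. Let $\fcal$ be a fibre that meets every box, and let
$\seq{\dot a_\mu:\mu\in I}$ be the value of $\Phi$ on $\fcal$.
\end{proof}

\begin{claim}\label{cl:free}
For each $s\in\Pi$ there is a box $B_s$ such that for all $t\in B_s$
and $\mu\in I$,
\begin{equation}\label{eq:free}
\Vdash_\mu\text{ ``$t(n)\in\dot H_\mu(s)$ for only finitely many
$n$''.}
\end{equation}
\end{claim}

\begin{proof}[Proof of the claim]
For $\mu\in I$ and $p\in\Col(\omega,\mu)$ put
\[
E(\mu,p)=\{\alpha<\lambda:p\Vdash\alpha\in\dot H_\mu(s)\},
\]
and for $n<\omega$ put
\[
C_n=\kappa_n\setminus\bigcup\{E(\mu,p):\mu\in I,\
p\in\Col(\omega,\mu),\ |E(\mu,p)|<\kappa_n\}.
\]
There are only $\kappa$ pairs $(\mu,p)$, and $\kappa_n>\kappa$ is
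regular. So fewer than $\kappa_n$ points are removed, and
$C_n\in\ucal_n$. Let $B_s=\prod_{n<\omega}C_n$.

Let $t\in B_s$ and $\mu\in I$, and let $K$ be
$\Col(\omega,\mu)$-generic over $V$. The value of $\dot H_\mu(s)$ in
$V[K]$ is the set $E=\bigcup_{p\in K}E(\mu,p)$. All the $\kappa_n$
remain cardinals in $V[K]$, and $|E|<\lambda$ there, so $|E|<\kappa_m$
for some $m$. Hence $|E(\mu,p)|<\kappa_m$ holds in $V$ for every
$p\in K$. Therefore $C_n\cap E=\emptyset$, and so $t(n)\notin E$, for
all $n\ge m$.
\end{proof}

Now fix an elementary embedding $j:V\to N$ with critical point $\kappa$
such that $j(\kappa)>\lambda$ and $N$ is a transitive class closed
under $\lambda$-sequences. Then $j\restriction\lambda\in N$. Since
$|\ucal_n|=2^{\kappa_n}<\lambda$, the sequence
$\seq{\ucal_n:n<\omega}$ belongs to $N$, and each $\ucal_n$ has size
less than $\lambda$ in $N$. Note also that $\lambda\in j(I)$, and that
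\begin{equation}\label{eq:pointwise}
j(s)(n)=j(s(n))\qquad\text{for all $s\in\Pi$ and $n<\omega$.}
\end{equation}

Let $(\dot c,\dot H,\dot a)$ be the term with index $\lambda$ of the
sequence
\[
j\bigl(\seq{(\dot c_\mu,\dot H_\mu,\dot a_\mu):\mu\in I}\bigr).
\]
These are $\Col(\omega,\lambda)$-names in $N$. Let $G$ be
$\Col(\omega,\lambda)$-generic over $V$, hence also over $N$, and let
$c$, $H$ and $a$ be the values of the three names. Apply $j$ to
\eqref{eq:counter}, \eqref{eq:colour} and \eqref{eq:free}, and take
$\mu=\lambda$ in the resulting statements. We see that the following
hold in $N[G]$:
\begin{enumerate}[(i)]
\item $(c,H)$ is a counterexample to $(\star_{j(\lambda)})$;
\item $c(j(s))=a$ for each $s\in\fcal$;
\item if $s\in\Pi$ and $t\in B_s$, then $j(t)(n)\in H(j(s))$ for only
finitely many $n$.
\end{enumerate}
Since $\fcal\ne\emptyset$, it follows from (ii) that $a$ is an infinite
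subset of $\omega$.

In $N[G]$ each $\ucal_n$ is a countable family of subsets of $\kappa_n$
whose finite intersections are infinite. So, working in $N[G]$, we can
choose infinite sets $R_n\subset\kappa_n$ such that $R_n\setminus A$ is
finite for all $A\in\ucal_n$. As $j\restriction\lambda\in N$,
\[
S=\seq{j[R_n]:n\in a}
\]
is an array on $j(\lambda)$ which belongs to $N[G]$.

Let $T\in N[G]$ be any subarray of $S$. For $n\in\dom T$ put
\[
\bar T_n=\{\alpha\in R_n:j(\alpha)\in T_n\}.
\]
Then $\bar T=\seq{\bar T_n:n\in\dom T}$ is an array in
$N[G]\subset V[G]$, and it satisfies $(*)$. By Lemma~\ref{lm:hit} there
is a box $B$ all of whose elements hit $\bar T$. Since $\fcal$ meets
every box, we can pick first
\[
s\in\fcal\cap B\qquad\text{and then}\qquad t\in\fcal\cap B\cap B_s.
\]

The sequences $j(s)$ and $j(t)$ belong to $N$. They satisfy (a) by
(ii). They satisfy (b) by \eqref{eq:pointwise}, because $s$ and $t$ hit
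$\bar T$. They satisfy (c) by (iii). Since $T$ was arbitrary, the array
$S$ witnesses in $N[G]$ that the conclusion of $(\star_{j(\lambda)})$
holds for $c$ and $H$. This contradicts (i), and the theorem is proved.
\end{proof}

\end{document}
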